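\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,ytableau}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\lw}{lw}

\begin{document}
\title{Higher P-symbols and linearization of the hungry $\epsilon$-BBS,\\ with an extension to all finite root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kobayashi and Tsujimoto proved that the hungry $\epsilon$-BBS conserves the P-symbol of the RSK correspondence. We show that the P-symbol formed from $k$ consecutive states is conserved for every $k$. For a system with $N$ blocks, the $N$-th of these tableaux displays the outgoing solitons together with their colors, however late the collisions occur. It determines every conserved quantity that depends only on the balls in finitely many consecutive states, and the number $N$ cannot be lowered. We complete it to action-angle variables, determine the scattering rule, and give a formula for the general solution. The results are proved for a family of automata attached to any simple Lie algebra, any crystal, and any word containing all the simple roots. The role of $N$ is then played by the Coxeter number.
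\\ \\
\noindent{Keywords\/}: box-ball system, ultradiscrete Toda lattice, Robinson-Schensted-Knuth correspondence, crystal base
\end{abstract}

\section{Introduction}
The box-ball system (BBS) of Takahashi and Satsuma \cite{TS} is an ultradiscrete limit of the Toda lattice, and much of its structure can be expressed by Young tableaux. For the BBS with several colors, Fukuda \cite{F} showed that the P-symbol of the Robinson-Schensted-Knuth (RSK) correspondence is conserved. The solitons of this system scatter by the combinatorial $R$-matrix \cite{FOY}, and rigged configurations linearize it and give its general solution \cite{KOSTY,KSY}. More recently, two dynamics on pairs of skew tableaux have been linearized in terms of asymptotic soliton data \cite{IMS,IMSS}.
A different generalization of the BBS is the $\epsilon$-BBS \cite{K}, which comes from the elementary Toda orbits \cite{FG}. Kobayashi and Tsujimoto \cite{KT} introduced its colored version, the hungry $\epsilon$-BBS, and extended Fukuda's theorem to it. They asked for an explicit linearization, for a crystal interpretation of their birational transformations, and for extensions beyond type $A$.

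The P-symbol ignores the empty boxes, so it does not even determine the lengths of the solitons. Our aim is to extend it to a complete set of conserved quantities. We regard $k$ consecutive states with $M$ colors as one state with $kM$ colors, and call its P-symbol $P_k$. For the hungry $\epsilon$-BBS with $N$ blocks we prove the following.
\begin{itemize}
\item Every $P_k$ is conserved. The main result of \cite{KT} is the case $k=1$.
\item The $M$ largest letters in the rows of $P_N$ are the outgoing solitons, with their colors. These are obtained from the incoming solitons by combinatorial $R$-matrices.
\item On each level set of $P_N$ the time evolution is conjugate to a translation. Every orbit is given by an explicit product of powers of Kashiwara operators. The conjugacy is computed in a number of steps bounded in terms of $N$ alone.
\end{itemize}
To our knowledge, the description of the solitons by $P_N$ is new even for the ordinary colored BBS.

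The proofs start from the observation that the transformations of \cite{KT} are truncated Kashiwara operators. This lets us define the system, and prove the results, for any crystal of any simple Lie algebra and any word containing all the simple roots. The family includes the ultradiscrete full Toda lattice of \cite{ER}, and is a crystal analogue of the factorization dynamics of \cite{HKKR}.
Several of our tools have precedents. The truncated operators are a tropical form of the unipotent group action on geometric crystals \cite{BK,C}, and are close to the Pitman-type transforms of \cite{BBO}. In type $A$, Lemma \ref{stab} is the tableau stabilization theorem of Ahlbach, David, Oh and Wu \cite{A,ADOW}. Our solution formula is in the spirit of O'Connell's construction of Toda flows from straight paths \cite{O}.

Section 2 recalls crystals and the hungry $\epsilon$-BBS. In Section 3 we define box-ball systems on crystals and identify the hungry $\epsilon$-BBS among them. Section 4 treats the higher P-symbols, and Section 5 the linearization. Section 6 lists some remaining problems.

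\section{Preliminaries}
\subsection{Notations and basic properties of crystals}
Let $\mathfrak g$ be a finite-dimensional complex simple Lie algebra with simple roots $\alpha_i$ $(i\in I)$, Weyl group $W$ and Coxeter number $h$. Let $w_0$ be the longest element of $W$ and $\ell$ its length. For a weight $\mu$ we write $\mu_i=\langle\mu,\alpha_i^\vee\rangle$, and we put $[a]_+=\max(a,0)$.

Split $I=I_+\sqcup I_-$ so that adjacent nodes of the Dynkin diagram lie in different parts, and let $c_\pm=\prod_{i\in I_\pm}s_i$. Then
\begin{equation}\label{bip}
w_0=\underbrace{c_+c_-c_+\cdots}_{h\text{ factors}}=\underbrace{c_-c_+c_-\cdots}_{h\text{ factors}},
\end{equation}
and both expressions are reduced \cite[Ch.~V, \S6, Ex.~2]{Bo}.

A \textit{crystal} will always be a disjoint union of crystals $B(\lambda)$ of finite-dimensional irreducible representations. We use the usual symbols $\te_i,\tf_i,\ve_i,\vp_i,\wt$, and put $\te_i^{\max}b=\te_i^{\ve_i(b)}b$ and $\tf_i^{\max}b=\tf_i^{\vp_i(b)}b$. The highest weight element of $B(\lambda)$ is $u_\lambda$. We write $b\sim b'$ if $b$ and $b'$ lie in the same connected component. The highest and lowest weight elements of this component are $\hw(b)$ and $\lw(b)$.

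Tensor products follow the \textit{signature rule}. Write $\ve_i$ signs $-$ followed by $\vp_i$ signs $+$ under each factor, and cancel adjacent pairs $+-$ repeatedly. Then $\te_i$ acts on the factor with the rightmost remaining $-$, and $\tf_i$ on the factor with the leftmost remaining $+$. In particular, the first factor of $\hw(x\otimes y)$ is $\hw(x)$.

For $w\in W$, let $D_w$ be the class of elements that lie in the Demazure subcrystal $B_w(\lambda)$ of their component $B(\lambda)$. We use the following known facts, in which $\le$ is the Bruhat order.
\begin{prop}[\cite{Ka93,Ka94,Ka96,L94,L95}]\label{facts}\leavevmode
\begin{enumerate}
\item[(a)] If $w_0=s_{j_1}\cdots s_{j_\ell}$, then $\hw(b)=\te_{j_\ell}^{\max}\cdots\te_{j_1}^{\max}b$ and $\lw(b)=\tf_{j_\ell}^{\max}\cdots\tf_{j_1}^{\max}b$.
\item[(b)] Let $d=\wt(b)_i$. Put $S_ib=\tf_i^{\,d}b$ if $d\ge0$ and $S_ib=\te_i^{-d}b$ otherwise. This defines an action $w\mapsto S_w$ of $W$ with $\wt(S_wb)=w\wt(b)$.
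\item[(c)] $D_1$ consists of the highest weight elements, and $D_{w_0}$ contains all elements. If $y\le w$, then $D_y\subset D_w$. Each $D_w\cup\{0\}$ is stable under all $\te_i$. If $s_iw<w$, then $b\in D_w$ if and only if $\te_i^{\max}b\in D_{s_iw}$.
\item[(d)] $B(\lambda)$ is realized by the Lakshmibai-Seshadri (LS) paths of shape $\lambda$. Such a path $\pi(s)$, $0\le s\le1$, is piecewise linear and starts at $0$. Its successive directions are $y_1\lambda,\dots,y_r\lambda$, where $y_1>\cdots>y_r$ are minimal coset representatives. We have $\pi\in D_w$ if and only if $y_1\le w$. Moreover $\ve_i(\pi)=-\min_s\pi(s)_i$, and for $0\le n\le\ve_i(\pi)$,
\[
(\te_i^{\,n}\pi)(s)=\pi(s)+\Big[n-\ve_i(\pi)-\min_{s'\le s}\pi(s')_i\Big]_+\alpha_i .
\]
\end{enumerate}
\end{prop}

\subsection{Crystal structure on blocks of balls}
Let $N\ge2$, $\mathfrak g=\mathfrak{sl}_N$ and $I=\{0,\dots,N-2\}$, so that $h=N$. The set $V$ of vectors $Q=(Q_0,\dots,Q_{N-1})\in\Z_{\ge0}^N$ is a crystal with $\ve_i(Q)=Q_i$ and $\vp_i(Q)=Q_{i+1}$. The operator $\te_i$ moves one unit from $Q_i$ to $Q_{i+1}$.

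For $b=Q^{(0)}\otimes\cdots\otimes Q^{(n-1)}\in V^{\otimes n}$, \textit{block} $i$ is the non-decreasing word with $Q_i^{(j)}$ letters $j+1$ for each $j$. We also write $b$ as the list of its blocks. The weight of $b$ is dominant exactly when the lengths of blocks $0,\dots,N-1$ are non-decreasing. The \textit{P-symbol} $P(b)$ is the Schensted insertion tableau of the concatenation of blocks $0,\dots,N-1$. The operators $\te_i$ and $\tf_i$ are jeu de taquin slides between blocks $i$ and $i+1$, which gives the following classical statement.
\begin{prop}[\cite{DK,vL}]\label{rsk}
We have $b\sim b'$ if and only if $P(b)=P(b')$. The $r$-th row of $P(b)$ is block $N-r$ of $\hw(b)$. If $P(b)$ has shape $\lambda$, the number of $b'\sim b$ with given block lengths $\nu$ is the Kostka number $K_{\lambda\nu}$.
\end{prop}
Thus $S_i$ exchanges the lengths of blocks $i$ and $i+1$ and keeps the Knuth class of their product. In other words, it is the combinatorial $R$-matrix.

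\subsection{Hungry $\epsilon$-BBS}
We recall the system of \cite{KT}. Fix $M\ge1$ and $\epsilon\in\{0,1\}^N$. Index matrices by $0,\dots,N-1$, and let $X_i$ be the matrix unit in position $(i+1,i)$. Let $R^{(s)}$ be upper bidiagonal, with diagonal entries $q_i^{(s)}$ and superdiagonal entries $1$, and let
\[
L^{(s)}=\Big(1-\sum_{i\in I}\epsilon_ie_i^{(s)}X_i\Big)^{-1}\Big(1+\sum_{i\in I}(1-\epsilon_i)e_i^{(s)}X_i\Big).
\]
The discrete hungry elementary Toda orbits are defined by
\begin{equation}\label{lax}
L^{(s+1)}R^{(s+M)}=R^{(s)}L^{(s)}.
\end{equation}
This determines $q^{(s+M)}$ and $e^{(s+1)}$ as subtraction-free rational functions of $q^{(s)}$ and $e^{(s)}$. Replacing $(+,\times)$ by $(\min,+)$ and $q,e$ by $Q,E$ gives the hungry $\epsilon$-BBS in block coordinates. One time step is $s\mapsto s+M$, so the state at time $t$ is
\[
b(t)=Q^{(tM)}\otimes\cdots\otimes Q^{(tM+M-1)}\in V^{\otimes M},\qquad E(t)=(E_i^{(tM)})_{i\in I}\in\Z_{\ge0}^{N-1}.
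\]
The letters of the blocks are the colors of the balls, and $E_i$ is the number of empty boxes between blocks $i$ and $i+1$. We allow any of these coordinates to be zero.

One more variable $E_{-1}$, which we take in $\Z$, records the position of block $0$. From time $t$ to $t+1$ it increases by the length of block $0$ of $b(t+\epsilon_0)$. It does not affect the other variables, so we omit it until the end of Section 5.

\section{Box-ball systems on crystals}
\subsection{Truncated Kashiwara operators}
Let $B$ be a crystal. For $i\in I$, $a\in\Z_{\ge0}$ and $b\in B$, we define
\[
\rho_i^ab=\te_i^{\,[\ve_i(b)-a]_+}b,\qquad \sigma_i^ab=\tf_i^{\,[\vp_i(b)-a]_+}b,\qquad
\theta_i(b,a)=\big(\rho_i^ab,\ \vp_i(b)+[a-\ve_i(b)]_+\big).
\]
The signature rule gives $\vp_i(x\otimes b)=\vp_i(b)+[\vp_i(x)-\ve_i(b)]_+$ and
\begin{equation}\label{max}
\te_i^{\max}(x\otimes b)=\te_i^{\max}x\otimes\rho_i^{\vp_i(x)}b,\qquad
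\tf_i^{\max}(b\otimes x)=\sigma_i^{\ve_i(x)}b\otimes\tf_i^{\max}x.
\end{equation}
\begin{lemm}\label{fusion}
The map $\theta_i$ is a bijection of $B\times\Z_{\ge0}$, with
\begin{equation}\label{inv}
\theta_i^{-1}(b,a)=\big(\sigma_i^ab,\ \ve_i(b)+[a-\vp_i(b)]_+\big).
\end{equation}
If $\theta_i(b_1,a)=(b_1',a')$ and $\theta_i(b_2,a')=(b_2',a'')$, then $\theta_i(b_1\otimes b_2,a)=(b_1'\otimes b_2',a'')$.
\end{lemm}
\begin{proof}
If $\theta_i(b,a)=(b',a')$, then $\ve_i(b')=\min(a,\ve_i(b))$ and $a'-\vp_i(b')=a-\ve_i(b)$. Hence \eqref{inv} is a left inverse. It is a right inverse by the symmetric computation.

Choose an element $x$ of some crystal with $\vp_i(x)=a$. Then $\theta_i(b,a)$ consists of the second factor of $\te_i^{\max}(x\otimes b)$ and the number $\vp_i(x\otimes b)$. The last assertion follows by comparing the two bracketings of $x\otimes b_1\otimes b_2$.
\end{proof}

\subsection{Time evolution}
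Fix a word $\mathbf i=(i_1,\dots,i_m)$ in which every element of $I$ occurs. It need not be reduced.
\begin{defi}
The \textit{box-ball system on $B$ with word $\mathbf i$} is the following bijection $T$ of $B\times\Z_{\ge0}^m$. Given $(b,E)$, replace $(b,E_p)$ by $\theta_{i_p}(b,E_p)$ for $p=1,\dots,m$ in this order.
\end{defi}
The first components of $T(b,E)$ and $T^{-1}(b,E)$ are $\rho^Eb$ and $\sigma^Eb$, where
\[
\rho^E=\rho_{i_m}^{E_m}\cdots\rho_{i_1}^{E_1},\qquad \sigma^E=\sigma_{i_1}^{E_1}\cdots\sigma_{i_m}^{E_m}.
\]
We use the same symbol $T$ for all crystals. Applying Lemma \ref{fusion} to each letter of $\mathbf i$, we obtain
\begin{equation}\label{Tfusion}
T(b_1,E)=(b_1',E'),\quad T(b_2,E')=(b_2',E'')\quad\Longrightarrow\quad T(b_1\otimes b_2,E)=(b_1'\otimes b_2',E'').
\end{equation}
When each letter occurs once in $\mathbf i$, we label the entries of $E$ by the letters.

\begin{prop}\label{ident}
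Let $\mathbf i$ list the $i\in\{0,\dots,N-2\}$ with $\epsilon_i=1$ in decreasing order, followed by those with $\epsilon_i=0$ in increasing order. Then the hungry $\epsilon$-BBS is the box-ball system on $V^{\otimes M}$ with word $\mathbf i$.
\end{prop}
\begin{proof}
Since $X_iX_j=0$ for $i\le j$, we have $L^{(s)}=(1+e_{i_1}^{(s)}X_{i_1})\cdots(1+e_{i_m}^{(s)}X_{i_m})$. Let $R$ be as in Section 2.3, with diagonal $q$. Multiplying out gives $R(1+eX_i)=(1+e'X_i)R'$, where $R'$ has the same form and
\[
q_i'=q_i+e,\qquad q_{i+1}'=\frac{q_iq_{i+1}}{q_i+e},\qquad e'=\frac{e\,q_{i+1}}{q_i+e},\qquad q_j'=q_j\quad(j\ne i,i+1).
\]
The ultradiscretization of this map is
\[
Q_i'=\min(Q_i,E),\qquad Q_{i+1}'=Q_{i+1}+[Q_i-E]_+,\qquad E'=Q_{i+1}+[E-Q_i]_+,
\]
which is $\theta_i$ on $V$. By uniqueness of the LU decomposition, \eqref{lax} is solved by moving $R^{(s)}$ through the factors of $L^{(s)}$ one at a time. The ultradiscretization of a rational function does not depend on the subtraction-free expression chosen for it. Hence $T(Q^{(s)},E^{(s)})=(Q^{(s+M)},E^{(s+1)})$, and \eqref{Tfusion} gives the assertion.
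\end{proof}
In the same way, \eqref{inv} and Lemma \ref{fusion} show that the ultradiscretized birational transformation of \cite[Section 4]{KT} with index $i\in I$ is $\theta_i^{-1}$ on $V^{\otimes M}$. This is the crystal interpretation asked for there. For $B=V$ and a suitable reduced word of $w_0$, the same matrix computation gives the ultradiscrete full Toda lattice of \cite{ER}.

\subsection{Asymptotic states}
Let $(b(t),E(t))_{t\in\Z}$ be an orbit of $T$. We call $t$ a \textit{collision time} if $b(t+1)\ne b(t)$. For $b\in B$, define $\ve(b),v(b)\in\Z^m$ by $\ve(b)_p=\ve_{i_p}(b)$ and $v(b)_p=\wt(b)_{i_p}$. Inequalities between vectors are meant entrywise.
\begin{lemm}\label{asym}
We have $b(t+1)=b(t)$ if and only if $E(t)\ge\ve(b(t))$, and in that case $E(t+1)=E(t)+v(b(t))$. There are $b_+,b_-\in B$ such that $b(t)=b_\pm$ for $\pm t\gg0$. The weights $\wt(b_+)$ and $-\wt(b_-)$ are dominant.
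\end{lemm}
\begin{proof}
The element $b(t+1)$ is obtained from $b(t)$ by raising operators. It therefore equals $b(t)$ exactly when all the exponents vanish, which gives the first assertion. The component of $b(0)$ is finite, so there are finitely many collision times. Finally, $E(t)\ge0$ for all $t\in\Z$ forces $v(b_+)\ge0\ge v(b_-)$, and every $i\in I$ occurs in $\mathbf i$.
\end{proof}
For the hungry $\epsilon$-BBS, the blocks of $b_+$ and $b_-$ are the outgoing and incoming solitons.

\section{Higher P-symbols as conserved quantities}
For $k\ge1$, put
\[
H_k(t)=b(t)\otimes b(t+1)\otimes\cdots\otimes b(t+k-1)\in B^{\otimes k}.
\]
Our first main result is the following.
\begin{thm}\label{main1}
For every crystal $B$, every word $\mathbf i$ as above and every orbit of $T$, the following hold.
\begin{enumerate}
\item[(i)] For each $k\ge1$, the element $P_k=\hw(H_k(t))$ does not depend on $t$.
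\item[(ii)] We have $P_k=\hw(b_+^{\otimes k})$ for all $k$, and $P_k=P_{h-1}\otimes b_+^{\otimes(k-h+1)}$ for $k\ge h$. In particular, $b_+$ is the last factor of $P_h$, and $P_h$ determines every $P_k$.
\item[(iii)] The scattering rule is $b_+=S_{w_0}b_-$.
\item[(iv)] Every conserved quantity of the form $F(b(t),\dots,b(t+k-1))$, with $k$ and $F$ arbitrary, is a function of $P_h$.
\end{enumerate}
\end{thm}
Note that $P_h$ is computed from $h-1$ time steps, whereas the time needed to reach $b_+$ is unbounded. We need two lemmas on tensor powers. The first extends tableau stabilization \cite{A,ADOW} to all types.

\begin{lemm}\label{stab}
If $\wt(b)$ is dominant and $k\ge h$, then $\hw(b^{\otimes k})=\hw(b^{\otimes(h-1)})\otimes b^{\otimes(k-h+1)}$.
\end{lemm}
\begin{proof}
By a \textit{round} we mean the application of $\te_i^{\max}$ for all $i\in I_+$, or for all $i\in I_-$. By \eqref{bip} and Proposition \ref{facts}(a), $h$ alternating rounds take $b^{\otimes k}$ to $\hw(b^{\otimes k})$.

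Suppose that before a round all factors in positions $\ge s$ equal $b$. We claim that the round does not change the factors in positions $\ge s+1$. Assume that this holds up to the moment when $\te_i^{\max}$ is applied. So far in this round, the $s$-th factor has been changed only by operators $\te_j$ with $j\ne i$ not adjacent to $i$, and these preserve $\vp_i$. So each factor in a position $\ge s+1$ equals $b$ and follows a factor with $\vp_i(b)$ plus signs. Since $\vp_i(b)\ge\ve_i(b)$, all its minus signs cancel. This proves the claim.

After $h-1$ rounds, the factors in positions $\ge h$ therefore still equal $b$. Let $y$ be the factor of $\hw(b^{\otimes k})$ in such a position. Then $y$ is obtained from $b$ by raising operators of the last round only. The two expressions in \eqref{bip} end with different parts of $I$. Hence $\wt(y)-\wt(b)$ lies both in the span of $\{\alpha_i\}_{i\in I_+}$ and in the span of $\{\alpha_i\}_{i\in I_-}$. It is thus zero, and $y=b$. The first $h-1$ factors form $\hw(b^{\otimes(h-1)})$ by the signature rule.
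\end{proof}

\begin{lemm}\label{power}
For all $b$, $k$ and $w\in W$, we have $S_w(b^{\otimes k})=(S_wb)^{\otimes k}$.
\end{lemm}
\begin{proof}
It suffices to take $w=s_i$. As $S_i$ is an involution, we may assume $d=\wt(b)_i\ge0$. After cancellation, each of the first $k-1$ factors keeps $d$ plus signs, and the last keeps $\vp_i(b)\ge d$. Hence $\tf_i^{\,kd}$ acts $d$ times on each factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Applying \eqref{Tfusion} to $k$ consecutive time steps gives
\begin{equation}\label{shift}
T\big(H_k(t),E(t)\big)=\big(H_k(t+1),E(t+k)\big).
\end{equation}
Thus $H_k(t+1)=\rho^{E(t)}H_k(t)\sim H_k(t)$, which is (i). Taking $\pm t\gg0$, we get $P_k=\hw(b_+^{\otimes k})=\hw(b_-^{\otimes k})$. Now (ii) follows from Lemmas \ref{asym} and \ref{stab}.

The element $b'=S_{w_0}b_-$ has dominant weight, and $(b')^{\otimes h}\sim b_-^{\otimes h}$ by Lemma \ref{power}. By Lemma \ref{stab}, $b'$ is the last factor of $P_h$. Hence $b'=b_+$, which is (iii).

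A conserved quantity as in (iv) equals its value $F(b_+,\dots,b_+)$ at large times, and $P_h$ determines $b_+$.
\end{proof}

We now restate the result for the hungry $\epsilon$-BBS. Add $sM$ to all colors of the state at time $t+s$, for $s=0,\dots,k-1$. Block $i$ of $H_k(t)$ is the concatenation of the $k$ resulting versions of block $i$. By Proposition \ref{rsk}, we may identify $P_k$ with the tableau $P(H_k(t))$.

\begin{cor}\label{corA}
For every $\epsilon$, the hungry $\epsilon$-BBS conserves all the tableaux $P_k$. The letters greater than $(N-1)M$ in the $r$-th row of $P_N$, each decreased by $(N-1)M$, form the $r$-th outgoing soliton from the right. A level set of $P_1$ with shape $\lambda$ is the union of exactly $\sum_\nu K_{\lambda\nu}$ level sets of $P_N$, where $\nu$ runs over the partitions with at most $N$ parts.
\end{cor}
\begin{proof}
The first two assertions follow from Theorem \ref{main1} and Propositions \ref{rsk} and \ref{ident}. Every $b$ of dominant weight occurs as $b_+$, namely for the state $(b,\ve(b))$. So the level sets of $P_N$ in question correspond to the elements of dominant weight in one component. Proposition \ref{rsk} counts them.
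\end{proof}

\begin{ex}\label{example}
Let $N=3$, $M=2$ and $\epsilon=(0,1,0)$, so that $\mathbf i=(1,0)$. Consider the orbit
\[
\begin{array}{c|l|l}
t&b(t)&(E_0,E_1)\\ \hline
0&(112,\ 12,\ 2)&(1,100)\\
1&(12,\ 112,\ 2)&(1,99)\\
2&(12,\ 112,\ 2)&(2,97)
\end{array}
\]
Then $H_3(0)=(1123456,\ 12334556,\ 246)$, and Schensted insertion gives
\[
P_3=\ \begin{ytableau}
1&1&1&2&2&3&4&4&5&6&6\\
2&3&3&5&5\\
4&6
\end{ytableau}\ .
\]
The letters $5$ and $6$ give $b_+=(2,\ 11,\ 122)$. The orbit has further collisions at $t=50$ and $t=100$, and it reaches $b_+$ only at $t=101$. The same $b(0)$ with $(E_0,E_1)=(0,100)$ has the same $P_1$, but its outgoing state is $(2,\ 1,\ 1122)$.
\end{ex}

The number $N$ in Corollary \ref{corA} is optimal.
\begin{prop}
For all $N\ge2$, $M\ge1$ and $\epsilon$, the tableaux $P_1,\dots,P_{N-1}$ do not determine the lengths of the solitons.
\end{prop}
\begin{proof}
We use one color only, so we may assume $M=1$. Then $b_+=Q$ is a non-decreasing vector and $P_k=P(Q^{\otimes k})$. Let $r\le k\le N-1$. We use Greene's theorem in its lattice path form \cite{NY}. It says that the first $r$ rows of $P_k$ have total length equal to the largest weight of $r$ disjoint monotone paths in the $N\times k$ array whose row $i$ is constantly $Q_i$. The paths join the first $r$ cells of row $0$ to the last $r$ cells of row $N-1$.

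These paths use between $r$ and $k$ cells of each row, and $rN+r(k-r)$ cells in all. They can be chosen to fill the last $r$ rows. Hence the largest weight is
\[
r\,(Q_0+\cdots+Q_{N-1})+(k-r)(Q_{N-r}+\cdots+Q_{N-1}).
\]
Either $r=k$ or $r\le N-2$, so this depends on $Q_0$ and $Q_1$ only through their sum. The shapes of $P_1,\dots,P_{N-1}$ determine these tableaux. Therefore $Q=(1,3,3,\dots,3)$ and $Q=(2,2,3,\dots,3)$ give the same $P_1,\dots,P_{N-1}$.
\end{proof}

\section{Linearization and general solution}
By Lemma \ref{asym}, for each initial state there is a unique $J\in\Z^m$ such that $E(t)=J+t\,v(b_+)$ for $t\gg0$. We put $\Psi(b(0),E(0))=(b_+,J)$ and
\[
\mathcal A=\big\{(b,J)\in B\times\Z^m\ \big|\ \wt(b)\text{ is dominant, and }J_p\ge\ve(b)_p\text{ whenever }v(b)_p=0\big\}.
\]
That $\Psi$ linearizes $T$ is an easy consequence of Lemma \ref{asym}. The substance of the next theorem is that $\Psi^{-1}$ and $\Psi$ can be evaluated without following the orbit step by step.

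\begin{thm}\label{main2}\leavevmode
\begin{enumerate}
\item[(i)] $\Psi$ is a bijection from $B\times\Z_{\ge0}^m$ onto $\mathcal A$, and $\Psi T\Psi^{-1}(b,J)=(b,J+v(b))$. Hence $P_h$ and $J\bmod\Z v(b_+)$ separate the orbits of $T$.
\item[(ii)] Let $(b_+,J)\in\mathcal A$ and $v=v(b_+)$, and let $n$ be any integer with $J+nv\ge\ve(b_+)$. The orbit of $\Psi^{-1}(b_+,J)$ is $(b_+,J+tv)$ for $t\ge n$. For $t<n$ it is given by
\begin{equation}\label{sol}
\big(b(t)\otimes\cdots\otimes b(n-1),\ E(t)\big)
=T^{-1}\Big(\sigma^{J+(n+1)v}\cdots\sigma^{J+(n+h)v}\big(b_+^{\otimes(n-t)}\big),\ J+nv\Big).
\end{equation}
\item[(iii)] Every orbit has fewer than $3^\ell$ collision times.
\end{enumerate}
\end{thm}
Formula \eqref{sol} produces the whole history from the free solution $b_+\otimes\cdots\otimes b_+$ by $m(h+1)$ truncated Kashiwara operators, however large $n-t$ is. It rests on the following proposition.

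\begin{prop}\label{absorb}
Let $E^0\le E^1\le E^2\le\cdots$ be vectors in $\Z_{\ge0}^m$. For every $k\ge h$, we have on every crystal
\begin{align}
\rho^{E^{k-1}}\cdots\rho^{E^1}\rho^{E^0}&=\rho^{E^{h-1}}\cdots\rho^{E^1}\rho^{E^0},\label{ab1}\\
\sigma^{E^0}\sigma^{E^1}\cdots\sigma^{E^{k-1}}&=\sigma^{E^0}\sigma^{E^1}\cdots\sigma^{E^{h-1}}.\label{ab2}
\end{align}
\end{prop}
The two identities are not mirror images: the omitted operators act last in \eqref{ab1} and first in \eqref{ab2}. We need one lemma for each. The first is closely related to the decomposition theorem for $u_\mu\otimes B_w(\lambda)$ in \cite{LLM,J}, and we include a proof.

\begin{lemm}\label{dem}
If $b\in D_w$ and $\mu$ is a dominant integral weight, then $u_\mu\otimes b\in D_w$.
\end{lemm}
\begin{proof}
Realize the component $B(\lambda)$ of $b$ by LS paths, and attach an element $y(\pi)\in W$ to each path $\pi$ as follows. If $\mu+\pi$ stays in the closed dominant chamber, put $y(\pi)=1$. Otherwise, let $s_0$ be the largest number such that $\mu+\pi([0,s_0])$ lies in the chamber. Let $y(\pi)$ be the minimal coset representative for which $\pi$ has direction $y(\pi)\lambda$ just after $s_0$. By Proposition \ref{facts}(d), $y(\pi)\le w$ for $\pi\in D_w$. So it suffices to prove $u_\mu\otimes\pi\in D_{y(\pi)}$. We use induction on the length of $y=y(\pi)$.

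If $\mu+\pi$ stays in the chamber, then $\ve_i(\pi)\le\mu_i$ for all $i$, so $u_\mu\otimes\pi\in D_1$. Otherwise there is an $i$ with $\mu_i+\pi(s_0)_i=0$ and $(y\lambda)_i<0$. Then $s_iy<y$, and $s_iy$ is again a minimal coset representative. By \eqref{max}, $\te_i^{\max}(u_\mu\otimes\pi)=u_\mu\otimes\pi'$, where
\[
\pi'(s)=\pi(s)+\Big[-\mu_i-\min_{s'\le s}\pi(s')_i\Big]_+\alpha_i .
\]
The LS path $\pi'$ agrees with $\pi$ on $[0,s_0]$ and has direction $s_iy\lambda$ just after $s_0$. Its later directions are smaller, so $y(\pi')\le s_iy$. By induction $u_\mu\otimes\pi'\in D_{s_iy}$, and Proposition \ref{facts}(c) gives $u_\mu\otimes\pi\in D_y$.
\end{proof}

\begin{lemm}\label{adj}
Let $b\in B$. There is an element $x$ of some crystal such that, for all $r$, all $j_1,\dots,j_r\in I$ and all $a_1,\dots,a_r\in\Z_{\ge0}$,
\[
\lw\big(b\otimes\rho_{j_r}^{a_r}\cdots\rho_{j_1}^{a_1}x\big)=\big(\sigma_{j_1}^{a_1}\cdots\sigma_{j_r}^{a_r}b\big)\otimes x .
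\]
\end{lemm}
\begin{proof}
We have $\ve_i(\rho_i^az)=\min(a,\ve_i(z))$ and $\sigma_i^{a'}\sigma_i^a=\sigma_i^{\min(a,a')}$. By \eqref{max}, for any elements $y$ and $z$ the operator $\tf_i^{\max}$ sends both $y\otimes\rho_i^az$ and $\sigma_i^ay\otimes z$ to $\sigma_i^{\min(a,\ve_i(z))}y\otimes\tf_i^{\max}z$. Hence $y\otimes\rho_i^az\sim\sigma_i^ay\otimes z$. Using this $r$ times gives, for every $x$,
\[
b\otimes\rho_{j_r}^{a_r}\cdots\rho_{j_1}^{a_1}x\ \sim\ \big(\sigma_{j_1}^{a_1}\cdots\sigma_{j_r}^{a_r}b\big)\otimes x.
\]
The component of $b$ is finite, so we can choose a lowest weight element $x$ with $\ve_i(x)\ge\vp_i(b')$ for all $i$ and all $b'\sim b$. The right-hand side is then a lowest weight element.
\end{proof}

\begin{proof}[Proof of Proposition \ref{absorb}]
Define dominant weights $\mu^s$ by $\mu^s_i=\min\{E^s_p\mid i_p=i\}$. The differences $\mu^{s+1}-\mu^s$ are dominant. Let $w^{(s)}$ be the product of the last $h-s$ factors of the first expression in \eqref{bip}. Fix an element $b$ and put $b_s=\rho^{E^{s-1}}\cdots\rho^{E^0}b$. We show by induction that
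\begin{equation}\label{ind}
u_{\mu^s}\otimes b_s\in D_{w^{(s)}},\qquad s=0,1,\dots,h.
\end{equation}
This holds for $s=0$ because $w^{(0)}=w_0$. Assume it for some $s<h$.

Each factor $\rho_{i_p}^{E^s_p}$ of $\rho^{E^s}$ acts on elements of the form $u_{\mu^s}\otimes y$ as a power of $\te_{i_p}$, since $E_p^s\ge\mu^s_{i_p}$. For each $i\in I$, at least one of these factors acts as $\te_i^{\max}$. Write $w^{(s)}=c\,w^{(s+1)}$, where $c$ is $c_+$ or $c_-$. The lengths add and the simple reflections in $c$ commute, so they can be removed from the left in any order, each removal lowering the length. By Proposition \ref{facts}(c), every factor of $\rho^{E^s}$ preserves the current class $D_w$, and a factor acting as $\te_i^{\max}$ lets us remove $s_i$ from $c$ if it is still present. Hence $u_{\mu^s}\otimes b_{s+1}\in D_{w^{(s+1)}}$.

Lemma \ref{dem} now gives $u_{\mu^{s+1}-\mu^s}\otimes u_{\mu^s}\otimes b_{s+1}\in D_{w^{(s+1)}}$. The first two factors form the highest weight element of a copy of $B(\mu^{s+1})$. This proves \eqref{ind} for $s+1$.

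For $s=h$, \eqref{ind} says that $u_{\mu^h}\otimes b_h$ is a highest weight element, that is, $\ve_i(b_h)\le\mu_i^h$ for all $i$. So $\rho^{E^s}$ fixes $b_h$ for every $s\ge h$, which proves \eqref{ab1}. Applying \eqref{ab1} to the element $x$ of Lemma \ref{adj} proves \eqref{ab2}.
\end{proof}

To count collisions, call a maximal sequence of equal consecutive factors of an element of $B^{\otimes k}$ a \textit{run}.
\begin{lemm}\label{runs}
If $y\in B^{\otimes k}$ has $r$ runs, then $\sigma_i^ay$ has at most $3r$ runs.
\end{lemm}
\begin{proof}
By Lemma \ref{fusion}, $\sigma_i^ay$ is computed by scanning the factors from right to left. A factor $b$ that receives the value $a'$ becomes $\sigma_i^{a'}b$ and passes on the value $\ve_i(b)+[a'-\vp_i(b)]_+$.

Within a run of factors $b$, nothing changes until some factor receives a value smaller than $\vp_i(b)$. That factor passes on $\ve_i(b)$. If $\ve_i(b)\le\vp_i(b)$, all the remaining factors of the run receive $\ve_i(b)$, so they become one and the same element. If $\ve_i(b)>\vp_i(b)$, they all receive at least $\ve_i(b)$ and are unchanged. Thus each run splits into at most three.
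\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) A pair $(b,J)$ lies in $\mathcal A$ if and only if $J+nv(b)\ge\ve(b)$ for all large $n$. By Lemma \ref{asym}, $\Psi$ takes values in $\mathcal A$, and for such an $n$ the unique preimage of $(b,J)$ is $T^{-n}(b,J+nv(b))$. Shifting time by one replaces $J$ by $J+v(b)$. The last assertion follows because $P_h$ and $b_+$ determine each other.

(ii) The assertion for $t\ge n$ follows from Lemma \ref{asym} and (i). Let $t<n$ and $k=n-t$. By \eqref{shift}, the left-hand side of \eqref{sol} equals $T^{-1}(H_k(t+1),J+nv)$, and $H_k(s)=\sigma^{E(s+k)}H_k(s+1)$ for every $s$. Iterating the latter relation $r$ times gives
\[
H_k(t+1)=\sigma^{J+(n+1)v}\cdots\sigma^{J+(n+r)v}H_k(t+r+1).
\]
Take $r\ge\max(k,h)$. Then $H_k(t+r+1)=b_+^{\otimes k}$. Since $v\ge0$, identity \eqref{ab2} reduces the product of $r$ operators to its first $h$ factors. This is \eqref{sol}.

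(iii) By \eqref{sol}, $H_k(t)$ is obtained from $b_+^{\otimes k}$ by operators $\sigma_i^a$. By Lemma \ref{adj}, it is the first factor of $\lw(b_+^{\otimes k}\otimes x')$ for some $x'$. By Proposition \ref{facts}(a) and \eqref{max}, it is therefore obtained from $b_+^{\otimes k}$ by only $\ell$ operators $\sigma_i^a$. By Lemma \ref{runs}, it has at most $3^\ell$ runs. Since $n$ and $-t$ may be arbitrarily large, the assertion follows.
\end{proof}

Part (iii) bounds the length of the following procedure for $\Psi$, whose correctness follows from Lemma \ref{asym}.
\begin{enumerate}
\item Start from the given state $(b,E)$ and set $t:=0$.
\item If $E\not\ge\ve(b)$, set $(b,E):=T(b,E)$ and $t:=t+1$, and repeat Step 2.
\item If $v(b)\ge0$, return $(b,\ E-t\,v(b))$.
\item Let $d=1+\min\lfloor(E_p-\ve(b)_p)/|v(b)_p|\rfloor$, the minimum being over $p$ with $v(b)_p<0$. Set $E:=E+d\,v(b)$ and $t:=t+d$, and go to Step 2.
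\end{enumerate}
Step 4 jumps to the next collision time. So the procedure uses fewer than $3^\ell$ jumps and fewer than $3^\ell$ applications of $T$, whatever the state is. Together with \eqref{sol}, it solves the initial value problem.

\begin{ex}
For the orbit in Example \ref{example}, the procedure visits $t=0$, $t=1$ and then
\[
\begin{array}{c|l|l}
t&b(t)&(E_0,E_1)\\ \hline
50&(12,\ 112,\ 2)&(50,1)\\
51&(12,\ 1,\ 122)&(49,1)\\
100&(12,\ 1,\ 122)&(0,99)\\
101&(2,\ 11,\ 122)&(0,101)
\end{array}
\]
Hence $v(b_+)=(1,1)$ and $J=(-101,0)$.
\end{ex}

Finally, we restore the variable $E_{-1}$ of the hungry $\epsilon$-BBS. Let $l$ be the length of block $0$ of $b_+$. For $t\ge n$ we have $E_{-1}(t)=J_{-1}+tl$ with $J_{-1}\in\Z$. Earlier values are obtained by subtracting the lengths of block $0$ given by \eqref{sol}. Thus the full system is conjugate to the map $(b_+,J,J_{-1})\mapsto(b_+,J+v(b_+),J_{-1}+l)$ of $\mathcal A\times\Z$. This map is the same for every $\epsilon$.

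\section{Concluding remarks}
We have extended the conserved P-symbol of \cite{KT} to a sequence $P_1,P_2,\dots$ and shown that its $h$-th term is equivalent to the outgoing state. This gave the scattering rule and, with the angle variables, a linearization and a solution formula in every finite type.

Some questions remain. The action variable $b_+$ has a closed description, but we obtain $J$ only by a procedure of bounded length, and the bound $3^\ell$ is probably far from sharp. It would be useful to have a closed formula for $J$, and to compare $J$ with the riggings of \cite{KOSTY} when $\epsilon=(0,\dots,0)$. Also, our extension changes the root system of the Toda lattice, which acts along the blocks. We have not treated the automata in which the affine algebra $A_n^{(1)}$ acting on the colors is replaced by another affine algebra.

\end{document}
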